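\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\title[Lifespan for the semilinear damped wave equation]{A short proof of the lifespan estimate for the semilinear damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Ikeda--Wakasugi upper bound for the lifespan of solutions to
$\square u+\langle x\rangle^{-\alpha}(1+t)^{-\beta}u_t=|u|^p$,
where $\alpha\in[0,1)$, $\beta\in(-1,1)$, $\alpha\beta=0$ and $1<p<1+2/(n-\alpha)$.
The time variable in the test function is shifted by a solution of
$\Delta A=\langle x\rangle^{-\alpha}$.
This cancels the space-dependent coefficient and reduces the proof to one pointwise inequality.
The three cases of the original theorem become a single estimate, which is stronger in two of them.
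\end{abstract}
\maketitle

\section{Introduction}
This note is about the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}-\Delta u+\Phi(t,x)u_t=|u|^p,& t\ge0,\ x\in\mathbf{R}^n,\\
(u,u_t)(0,x)=\varepsilon(u_0,u_1)(x),& x\in\mathbf{R}^n,
\end{cases}
\end{equation}
for a real-valued function $u$, with $n\ge1$, $p>1$ and $\varepsilon>0$.
Writing $\langle x\rangle=(1+|x|^2)^{1/2}$, we assume throughout that
\begin{equation}\label{Phi}
\Phi(t,x)=\langle x\rangle^{-\alpha}(1+t)^{-\beta},\qquad
0\le\alpha<1,\quad -1<\beta<1,\quad \alpha\beta=0.
\end{equation}
The goal is a simple derivation of an upper bound for the lifespan $T_\varepsilon$.

Let us review what is known.
For constant damping, Todorova and Yordanov \cite{TY1} and Zhang \cite{Z} showed that
$p=1+2/n$ separates small data blow-up from global existence.
Lifespan estimates for $n\le3$ are due to Li and Zhou \cite{LiZ} and Nishihara \cite{N}.
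For variable damping the threshold is $1+2/(n-\alpha)$.
This was proved by Ikehata, Todorova and Yordanov \cite{ITY} when $\beta=0$,
and by Lin, Nishihara and Zhai \cite{LNZ} when $\alpha=0$.

Below the threshold, the number
\[
\kappa=\frac{2(1+\beta)}{2-\alpha}\left(\frac1{p-1}-\frac{n-\alpha}2\right)
\]
is positive. Under the condition \eqref{data} below, Ikeda and Wakasugi \cite[Theorem 2.3]{IW} proved that
\begin{equation}\label{old}
T_\varepsilon\le C\begin{cases}
\varepsilon^{-1/\kappa},&1+\frac{\alpha}{n-\alpha}<p<1+\frac2{n-\alpha},\\[2pt]
\varepsilon^{-(p-1)}(\log(\varepsilon^{-1}))^{p-1},&\alpha>0,\ p=1+\frac{\alpha}{n-\alpha},\\[2pt]
\varepsilon^{-(p-1)},&\alpha>0,\ 1<p<1+\frac{\alpha}{n-\alpha}.
\end{cases}
\end{equation}
They cut off in $t$ and in $x$, and bound three error integrals separately by H\"older's inequality.
The damping term leads to the integral of $\langle x\rangle^{-\alpha p/(p-1)}$ over a large ball.
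Its three possible growth rates are then carried through the choice of the radius
and the final inversion, and they produce the three lines of \eqref{old}.

Later proofs treat the two kinds of damping separately.
For $\beta=0$, Ikeda and Sobajima \cite{IS} use a single cut-off in the variable
$t+\langle x\rangle^{2-\alpha}$; the damping term still has to be estimated as an error.
For $\alpha=0$ and $u_0,u_1\in L^1$, Ikeda, Sobajima and Wakasugi \cite{ISW} adapt that method,
while Fujiwara, Ikeda and Wakasugi \cite{FIW} use a comparison argument for a second order differential inequality.
The papers \cite{IS,ISW} also cover the critical exponent.

Here we choose the cut-off so that the coefficient $\langle x\rangle^{-\alpha}$ cancels.
The whole error is then bounded by a constant, and it remains only to measure a cylinder.
No distinction between values of $p$ arises, and the first line of \eqref{old} follows in the entire subcritical range.
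Like \cite{IW}, we treat neither the critical exponent nor the case $\alpha\beta\ne0$.

\section{Main Result}
We use the notion of solution of \cite{IW}.
A function $u\in C([0,T);H^1(\mathbf{R}^n))\cap C^1([0,T);L^2(\mathbf{R}^n))$ solves \eqref{eq} on $[0,T)$ if
\begin{multline}\label{weak}
\int_0^T\!\!\int_{\mathbf{R}^n}\bigl\{u\,(\psi_{tt}-\Delta\psi-(\Phi\psi)_t)-|u|^p\psi\bigr\}\,dx\,dt\\
=\varepsilon\int_{\mathbf{R}^n}\bigl\{u_0\,(\Phi\psi-\psi_t)+u_1\psi\bigr\}\Big|_{t=0}\,dx
\end{multline}
for every $\psi\in C_0^\infty([0,T)\times\mathbf{R}^n)$.
The lifespan $T_\varepsilon$ is the supremum of those $T$ for which there is a unique solution on $[0,T)$.

Two facts recorded in \cite[Propositions 2.1 and 2.2]{IW} give the context, although our proof uses neither.
For subcritical $p$ and data in $H^1\times L^2$, the lifespan is positive.
If the data also have compact support, then
$T_\varepsilon\ge c_\delta\,\varepsilon^{-1/\kappa+\delta}$ for each $\delta>0$ and small $\varepsilon$.

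\begin{theorem}\label{main}
Assume \eqref{Phi} and $1<p<1+2/(n-\alpha)$.
For $(u_0,u_1)\in H^1(\mathbf{R}^n)\times L^2(\mathbf{R}^n)$ put
\[
f=B\langle x\rangle^{-\alpha}u_0+u_1,\qquad
B^{-1}=\int_0^\infty e^{-\int_0^t(1+s)^{-\beta}ds}\,dt,
\]
and suppose that
\begin{equation}\label{data}
f\in L^1(\mathbf{R}^n),\qquad \int_{\mathbf{R}^n}f\,dx>0.
\end{equation}
Then, with a constant $C=C(n,p,\alpha,\beta,u_0,u_1)$,
\[
T_\varepsilon\le C\varepsilon^{-1/\kappa}\qquad\text{for all }\varepsilon\in(0,1].
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} has the same hypotheses as \cite[Theorem 2.3]{IW} and contains all of \eqref{old}.
Indeed, in the last two cases $\beta=0$ and
\[
\kappa-\frac1{p-1}=\frac1{2-\alpha}\left(\frac{\alpha}{p-1}-(n-\alpha)\right)\ge0,
\]
so that $\varepsilon^{-1/\kappa}\le\varepsilon^{-(p-1)}$.
This removes the logarithm from the second line and improves the power in the third.
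(The second line of \eqref{old} vanishes at $\varepsilon=1$.
It has to be read for $\varepsilon$ away from $1$, or with $\log(e/\varepsilon)$.)
\end{remark}

\begin{remark}
The exponent $1/\kappa$ now matches the lower bound quoted above, up to $\delta$, for every subcritical $p$.
We have not found this upper bound in the literature for $p\le1+\alpha/(n-\alpha)$.
\end{remark}

The proof belongs to the test function method \cite{BP,MP,Z},
from which we take the use of a high power of a cut-off together with Young's inequality.
The lifespan is read off from the initial term, as in \cite{K,IW}.
The multiplier $g$ below is that of \cite{LNZ}.
The use of its primitive $G$ as a time variable, and the bound for $g^2$ in terms of $G$, appear in \cite{ISW}.
Solutions of $\Delta A=\langle x\rangle^{-\alpha}$ serve to build weights for energy estimates in \cite{TY2,ITY}.
Other solutions of the adjoint equation have been used as test functions for weaker space-dependent damping, for example in \cite{LT}.
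What we add is the choice of $G(t)-A(x)$ as the argument of the cut-off.

In the rest of the note,
\[
a(x)=\langle x\rangle^{-\alpha},\qquad b(t)=(1+t)^{-\beta},\qquad q=\frac p{p-1}.
\]
Constants $C$ depend at most on $n,p,\alpha,\beta,u_0,u_1$.
We write $X\sim Y$ when $C^{-1}Y\le X\le CY$.

\section{Proof of Theorem \ref{main}}
We begin with the shifted time variable. Put $E(t)=\exp(-\int_0^tb)$ and
\[
g(t)=\frac1{E(t)}\int_t^\infty E,\qquad G(t)=\int_0^tg,\qquad
A(x)=\int_0^{|x|}r^{1-n}\int_0^r s^{n-1}\langle s\rangle^{-\alpha}\,ds\,dr.
\]
Then $g>0$, $g(0)=B^{-1}$ and $g'=bg-1$, and $g\equiv1$ if $\beta=0$.
Since $E$ decays faster than any power of $t$, l'H\^opital's rule gives
\[
\lim_{t\to\infty}bg=\lim_{t\to\infty}\frac{\int_t^\infty E}{(1+t)^\beta E}
=\lim_{t\to\infty}\frac1{1-\beta(1+t)^{\beta-1}}=1.
\]
Hence $g'$ is bounded, and $G(t)\sim t^{1+\beta}$ for $t\ge1$.
The function $A$ is smooth, as it equals
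$|x|^2\int_0^1\!\int_0^1 rs^{n-1}a(rsx)\,ds\,dr$.
The radial form of the Laplacian and $\langle s\rangle^{-\alpha}\le s^{-\alpha}$ give
\begin{equation}\label{A}
\Delta A=a,\qquad |\nabla A|\le\frac{|x|^{1-\alpha}}{n-\alpha},\qquad
0\le A\le\frac{|x|^{2-\alpha}}{n-\alpha}.
\end{equation}

Because $\alpha\beta=0$, we have $\Phi g=g'+a$.
For $\psi=g\chi$ it follows that $\Phi\psi-\psi_t=a\chi-g\chi_t$, and so
\begin{equation}\label{M}
\psi_{tt}-\Delta\psi-(\Phi\psi)_t=gM\chi,\qquad
M:=\partial_t^2-\Delta+\frac{g'-a}{g}\,\partial_t.
\end{equation}
The proof rests on the cancellation of $a$ in
\begin{equation}\label{key}
M(G-A)=g'+\Delta A+(g'-a)=2g'.
\end{equation}

Next we define the test function.
Fix a smooth $\rho:\mathbf{R}\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$.
Let $\eta=\rho^m$ with an integer $m\ge2q$.
Given $\tau>0$, define $S$ and $R$ by
\[
S=\frac{G(\tau)}2=\frac{R^{2-\alpha}}{n-\alpha},
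\]
and set
\[
z=\frac{G(t)-A(x)}{S},\qquad \phi=\eta\Bigl(\frac{|x|}R\Bigr),\qquad \chi=\eta(z)\,\phi .
\]
Since $\rho^{m-2}\le\eta^{1/p}$, we have
\begin{equation}\label{cut}
\eta+|\eta'|+|\eta''|\le C\eta^{1/p},\qquad
\phi+R|\nabla\phi|+R^2|\Delta\phi|\le C\phi^{1/p}.
\end{equation}
As $\tau\to\infty$, also $R\to\infty$.
By \eqref{data} and dominated convergence, there is therefore $\tau_0\ge1$, independent of $\varepsilon$, such that
$R\ge1$ and $\int f\phi\,dx\ge\frac12\int f\,dx$ whenever $\tau\ge\tau_0$.

Suppose that $\tau_0\le\tau<T_\varepsilon$, and let $u$ be a solution on $[0,T)$ with $T>\tau$.
For $|x|\le R$ we have $0\le A\le S$ by \eqref{A}, so $z\le0$ at $t=0$ and $z\ge1$ for $t\ge\tau$.
Thus $\chi$ is supported in the cylinder $Q=[0,\tau]\times\{|x|\le R\}$,
and $\chi=\phi$, $\chi_t=0$ at $t=0$.
With $\psi=g\chi$, the identity \eqref{weak} becomes, by \eqref{M},
\begin{equation}\label{id}
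\frac{\varepsilon}{B}\int_{\mathbf{R}^n}f\phi\,dx=\iint_Q g\,\bigl(uM\chi-|u|^p\chi\bigr)\,dx\,dt.
\end{equation}

We now bound the integrand on $Q$.
We have $|g'|\le CR^{-\alpha}$, because $g'$ is bounded and vanishes identically when $\alpha>0$.
Consequently
\[
g(t)^2=g(0)^2+2\int_0^tgg'\le C+CR^{-\alpha}G(\tau)\le CR^{2-2\alpha}.
\]
As $S\sim R^{2-\alpha}$, these bounds, \eqref{A} and \eqref{key} show that
$|z_t|+|\nabla z|\le CR^{-1}$ and $|Mz|\le CR^{-2}$ on $Q$.
By \eqref{cut}, every term of
\[
M\chi=\bigl\{\eta'(z)Mz+\eta''(z)(z_t^2-|\nabla z|^2)\bigr\}\phi
-2\eta'(z)\nabla z\cdot\nabla\phi-\eta(z)\Delta\phi
\]
is then at most $CR^{-2}\chi^{1/p}$ in absolute value.
Young's inequality $XY\le X^p+Y^q$, with $X=|u|\chi^{1/p}$ and $Y=CR^{-2}$, yields
\begin{equation}\label{point}
uM\chi-|u|^p\chi\le CR^{-2q}\qquad\text{on }Q.
\end{equation}

Finally, we insert \eqref{point} into \eqref{id} and use
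$R^{2-\alpha}\sim G(\tau)\sim\tau^{1+\beta}$:
\[
\varepsilon\le CR^{n-2q}\,G(\tau)\le CR^{\,n-\alpha-2/(p-1)}\le C\tau^{-\kappa}.
\]
This holds for every $\tau$ with $\tau_0\le\tau<T_\varepsilon$. Hence, for $\varepsilon\in(0,1]$,
\[
T_\varepsilon\le\max\{\tau_0,\,C\varepsilon^{-1/\kappa}\}\le C\varepsilon^{-1/\kappa},
\]
and the theorem is proved. \qed

\end{document}
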